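\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\rn{\mathbb R^n}
\newcommand\eps{\varepsilon}
\newcommand\M{\mathcal M}
\newcommand\Sl{\mathcal S}
\newcommand\Sf{\mathcal S^{\mathrm{full}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\title[Endpoint regularity of the lacunary maximal function]
{Endpoint regularity of the lacunary spherical maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 46E35, 26B30}

\begin{document}

\begin{abstract}
The lacunary spherical maximal operator is not of weak type $(1,1)$. We prove that in dimensions $n\ge3$ it is of weak type $(1,1)$ on gradients. More precisely, if $u$ has bounded variation and $\lambda>0$, then outside a set of measure at most $C|Du|(\rn)/\lambda$ all lacunary spherical means of $u$, and also the maximal function, are $\lambda$-Lipschitz. Examples show that weak $L^1$ is the optimal Lorentz space for the gradient and that the full spherical maximal function satisfies no estimate of this kind. A local version is proved in an arbitrary proper open set. The planar case remains open.
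\end{abstract}

\maketitle

\section{Introduction}

Spherical means arise whenever a maximal function over balls is differentiated. Heikkinen, Kinnunen, Korvenp\"a\"a and Tuominen \cite{HKKT} showed that a spherical maximal term cannot be omitted from the gradient estimate for the local fractional maximal function; see \cite{RSW} for further analysis of this term. The Sobolev regularity of the spherical maximal function itself was taken up in \cite{HO} and \cite{HL}.

For $p>1$, a maximal operator that commutes with translations and is bounded on $L^p(\rn)$ is bounded on $W^{1,p}(\rn)$, see \cite{K} and \cite{HO}. The endpoint $p=1$ is much harder. For the centered Hardy--Littlewood maximal operator $\M$, the inequality $\|D\M u\|_1\le C\|Du\|_1$, which Haj\l asz and Onninen asked about in \cite{HO}, was proved on the line in \cite{Ku} and recently in higher dimensions in \cite{OAI} and \cite{Lo}. Its weak type counterpart is a direct consequence of the weak type $(1,1)$ of $\M$. For averages over spheres, even the weak type counterpart is a problem.

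This paper concerns the lacunary spherical maximal function
\[
\Sl u(x)=\sup_{k\in\mathbb Z}A_{2^k}|u|(x),\qquad
A_ru(x)=\fint_{\partial B(x,r)}u\,d\mathcal H^{n-1}.
\]
The operator $\Sl$ is bounded on $L^p(\rn)$ for all $p>1$ by \cite{Ca} and \cite{CW}. Christ \cite{Ch} proved that $\sup_k|A_{2^k}f|$ is in weak $L^1$ when $f$ belongs to the Hardy space $H^1$, and Seeger, Tao and Wright \cite{STW} proved a weak type $L\log\log L$ estimate, see also \cite{CK}. The weak type $(1,1)$ inequality was open for a long time and has recently been disproved in \cite{F}. Thus the $L^1$ theory gives no endpoint estimate for $D\Sl u$.

We show that the failure in \cite{F} does not occur for gradients. If $n\ge3$, then
\begin{equation}\label{intro linear}
\Big|\Big\{x\in\rn:\sup_{k\in\mathbb Z}|A_{2^k}(Du)(x)|>\lambda\Big\}\Big|
\le\frac C\lambda\int_{\rn}|Du|\,dx
\end{equation}
for every $u\in W^{1,1}(\rn)$ and $\lambda>0$. This does not follow from \cite{Ch}, \cite{STW} or \cite{CK}. For instance, the gradients of the mollifications of $\chi_{B(0,1)}$ are bounded in $L^1$, but neither in $H^1$ nor in any Orlicz class with superlinear growth.

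The main result is stronger than \eqref{intro linear}. For every $u\in BV(\rn)$ and $\lambda>0$ we find a set $Z$ such that
\begin{equation}\label{intro lusin}
|Z|\le\frac C\lambda|Du|(\rn)
\quad\text{and}\quad
|\Sl u(x)-\Sl u(y)|\le\lambda|x-y|
\end{equation}
for all $x,y\in\rn\setminus Z$. In other words, $\Sl u$ admits the same quantitative Lipschitz approximation as $u$ itself. In particular, $\Sl u$ is approximately differentiable almost everywhere and its approximate gradient is in weak $L^1$. The proof also applies to lacunary dilates of any compact smooth hypersurface with nonvanishing Gaussian curvature.

The argument follows the scheme of Fefferman \cite{Fe} and Christ \cite{Ch}, in which an $L^2$ estimate is combined with an exceptional set made of thin shells. Our abstract hypotheses resemble those of the $H^1$ theorem in \cite{SW}. In place of $H^1$ atoms we use bounded $BV$ atoms, in a variant of the decomposition of Spector, Stockdale and Stolyarov \cite{SSS}. The gradient of such an atom may be as singular as a surface measure, so its Littlewood--Paley pieces do not decay in $L^1$. The point is that a surface has dimension $n-1$, while the critical dimension in the $L^2$ estimate is one. When $n\ge3$, this gives geometric decay both in the frequency and in the interaction between atoms of different sizes. When $n=2$ there is no such decay, and we do not know whether \eqref{intro linear} or \eqref{intro lusin} holds.

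The estimates \eqref{intro linear} and \eqref{intro lusin} are proved in Section \ref{sec:main}. The examples in Section \ref{sec:examples} show that $D\Sl u$ need not belong to $L^{1,q}$ for any $q<\infty$, that $\Sl u$ need not be locally of bounded variation, and that the gradient of the full spherical maximal function satisfies no weak type bound in terms of $\|Du\|_1$. In Section \ref{sec:local} we pass to open sets, where, as in \cite{KL} and \cite{HKKT}, the radii are proportional to the distance to the boundary.

\section{Notation and preliminaries}\label{sec:prelim}

The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on $n$ and on the parameters $a$ and $\Lambda$ introduced in Section \ref{sec:main}, unless a function is fixed in an example. We write $\|\cdot\|_p$ for the norm of $L^p(\rn)$ and $|Du|(\Omega)$ for the total variation of $u$ in $\Omega$. The family of half-open dyadic cubes is $\mathcal D$. A cube $P$ has center $x_P$ and side length $\ell(P)$, and $tP$ is the closed concentric cube with side length $t\ell(P)$.

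If $v$ is locally Lipschitz, then
\begin{equation}\label{pointwise}
|v(x)-v(y)|\le C|x-y|\big(\M|Dv|(x)+\M|Dv|(y)\big)
\end{equation}
for all $x,y\in\rn$, see \cite{Hj}. A function that is $\lambda$-Lipschitz on a measurable set extends to a $\lambda$-Lipschitz function on $\rn$. Hence it is approximately differentiable at almost every point of that set, with approximate gradient of length at most $\lambda$. For Sobolev functions the approximate gradient agrees almost everywhere with the weak gradient, and we denote both by $D$. See \cite{EG} for these facts.

The first lemma is the standard Lipschitz truncation.

\begin{lemma}\label{truncation}
Let $u\in C_0^\infty(\rn)$ and $\lambda>0$. There are a bounded open set $O$ and a decomposition $u=g+b$ such that $g$ is $C\lambda$-Lipschitz, $b=0$ outside $O$, and
\[
\lambda|O|+\|Db\|_1\le C\|Du\|_1.
\]
\end{lemma}

\begin{proof}
The set $O=\{\M|Du|>\lambda\}$ is open and bounded, and $\lambda|O|\le C\|Du\|_1$. By \eqref{pointwise}, the restriction of $u$ to $\rn\setminus O$ has a $C\lambda$-Lipschitz extension $g$. The function $b=u-g$ vanishes outside $O$, so $\|Db\|_1\le\|Du\|_1+C\lambda|O|$.
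\end{proof}

The next lemma is a version of the atomic decomposition in \cite{SSS}, which in turn rests on Gustin's boxing inequality. We include a proof because we need one atom per cube, together with information on the location of the cubes. Set $\gamma=2^{-n-1}$.

\begin{lemma}\label{atoms}
Let $b$ be a compactly supported Lipschitz function. There are functions $b_P\in BV(\rn)$ and numbers $m_P\ge0$, $P\in\mathcal D$, such that
\[
b=\sum_{P\in\mathcal D}b_P,\qquad \sum_{P\in\mathcal D}m_P\le C\|Db\|_1,
\]
where the first series converges absolutely at every point and in $L^1(\rn)$, and
\begin{equation}\label{atom bounds}
\|b_P\|_\infty\le m_P\,\ell(P)^{1-n},\qquad |Db_P|(\rn)\le m_P.
\end{equation}
Moreover, $b_P$ vanishes outside $P\cap\{b\ne0\}$, and it vanishes identically unless $|P\cap\{b\ne0\}|>\gamma|P|$.
\end{lemma}

\begin{proof}
By treating $b^+$ and $b^-$ separately, we may assume that $b\ge0$. Let
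\[
t_P=\min\{t\ge0:|P\cap\{b>t\}|\le\gamma|P|\},\qquad
s_P=\max\{t_{P'}:P'\in\mathcal D,\ P'\supsetneq P\}.
\]
The maximum exists since $t_{P'}=0$ for all large cubes $P'$. For $t\ge0$, we have $s_P\le t<t_P$ exactly when $P$ is a maximal dyadic cube with $|P\cap\{b>t\}|>\gamma|P|$. For fixed $t$ these cubes are disjoint and cover the open set $\{b>t\}$. Therefore the nonnegative functions
\[
b_P=\int_{[s_P,t_P)}\chi_{P\cap\{b>t\}}\,dt=\big(\min\{b,t_P\}-s_P\big)^+\chi_P
\]
add up to $b$. The last assertion of the lemma is clear from this formula. If $t_P\le s_P$, then $b_P=0$ and we set $m_P=0$.

Assume that $h=t_P-s_P>0$, and let $F_P=P\cap\{s_P<b<t_P\}$. The set $\{b>s_P\}$ has density at most $\gamma$ in the parent of $P$, so $b_P=0$ on at least half of $P$. On the other hand, $b_P=h$ on $P\cap\{b\ge t_P\}$, which has measure at least $\gamma|P|$. The Poincar\'e inequality in $P$ gives
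\[
h\,\ell(P)^{n-1}\le C\int_{F_P}|Db|\,dx.
\]
Since $\|b_P\|_\infty\le h$ and
\[
|Db_P|(\rn)\le\int_{F_P}|Db|\,dx+2nh\,\ell(P)^{n-1},
\]
the bounds \eqref{atom bounds} hold with $m_P=C\int_{F_P}|Db|\,dx$. If $P\subsetneq P'$, then $s_P\ge t_{P'}$. Hence the sets $F_P$ are pairwise disjoint and $\sum_Pm_P\le C\|Db\|_1$.
\end{proof}

The following observation lets us pass to limits in estimates like \eqref{intro lusin}.

\begin{lemma}\label{limit}
Assume that $f_{k,i}\to f_k$ almost everywhere as $i\to\infty$ for every $k\in\mathbb Z$. Assume also that for each $i$ there is a measurable set $Z_i$ with $|Z_i|\le M$ such that $f_{k,i}$ is $\lambda$-Lipschitz on $\rn\setminus Z_i$ for all $k\ge-i$. Then there is a measurable set $Z$ with $|Z|\le2M$ such that every $f_k$ is $\lambda$-Lipschitz on $\rn\setminus Z$.
\end{lemma}

\begin{proof}
The functions $\chi_{Z_i}$ are bounded in $L^2(\rn)$. By Mazur's lemma there are convex combinations $\psi_j$ of the functions $\chi_{Z_i}$, $i\ge j$, that converge almost everywhere to a function $\psi$. Fatou's lemma gives $\|\psi\|_1\le M$. Let $Z$ consist of $\{\psi\ge1/2\}$ and the null set on which one of the convergences fails. Suppose that $x,y\notin Z$ and $|f_k(x)-f_k(y)|>\lambda|x-y|$. Then $\chi_{Z_i}(x)+\chi_{Z_i}(y)\ge1$ for all large $i$. Thus $\psi(x)+\psi(y)\ge1$, which is a contradiction.
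\end{proof}

We also need a reproducing formula with compactly supported kernels. In this paragraph, and for the kernels defined in it, we write $f_l(x)=2^{-ln}f(2^{-l}x)$ for $l\in\mathbb Z$. Fix a real-valued $\phi\in C_0^\infty(B(0,1))$ with integral one whose moments of orders $1,\dots,n$ vanish. Set
\[
\Phi=\phi*\phi,\qquad \theta=\phi_0+\phi_1,\qquad
\zeta(x)=\int_1^2t^{-n-1}x\,\phi(x/t)\,dt.
\]
These are smooth and supported in $B(0,2)$. Since
\[
t^{-n-1}\dive\big(x\,\phi(x/t)\big)=-\partial_t\big(t^{-n}\phi(x/t)\big),
\]
we have $\dive\zeta=\phi_0-\phi_1$. Also $\Phi_l-\Phi_{l+1}=(\phi_l-\phi_{l+1})*\theta_l$. Summing over $l$, we obtain
\begin{equation}\label{reproducing}
\Phi_L*b=\Phi_k*b+\sum_{l=L}^{k-1}2^l\zeta_l*(\theta_l*Db),\qquad L<k,
\end{equation}
where the convolution of two vector fields is formed with the inner product. The moments of $\zeta$ of orders $0,\dots,n-1$ vanish, and hence
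\begin{equation}\label{zeta}
|\widehat\zeta(\xi)|\le C\min\{|\xi|^n,|\xi|^{-2}\}.
\end{equation}

\section{Derivative of the lacunary maximal function}\label{sec:main}

We work with a class of averaging operators that covers both the spherical means and the local means of Section \ref{sec:local}. Let $1<a\le n$ and $\Lambda\ge1$. A sequence $(T_k)_{k\in\mathbb Z}$ of linear operators from $C_0^\infty(\rn)$ to Lipschitz functions is called \emph{$a$-admissible} if the following conditions hold for all $k\in\mathbb Z$ and $v\in C_0^\infty(\rn)$.
\begin{enumerate}
\item[(T1)] If $v$ vanishes in $B(x,\Lambda2^k)$, then $T_kv(x)=0$. For almost every $x$,
\[
|DT_kv(x)|\le\Lambda\sup_{B(x,\Lambda2^k)}|Dv|.
\]
\item[(T2)] For every ball $B$ of radius $s$ there is a measurable set $N_k(B)$ with
\[
|N_k(B)|\le\Lambda s^{n-a}(s+2^k)^a
\]
such that $T_kv=0$ outside $N_k(B)$ whenever $\supp v\subset B$.
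\item[(T3)] We have $\|T_kv\|_1\le\Lambda\|v\|_1$ and
\[
\|DT_kv\|_2^2\le\Lambda\int_{\rn}(2^k|\xi|)^{-a}|\xi|^2|\widehat v(\xi)|^2\,d\xi.
\]
\end{enumerate}
By (T3), each $T_k$ extends to a bounded operator on $L^1(\rn)$.

The basic example is $T_kv(x)=\int v(x+r_ky)\,d\mu(y)$, where $2^k\le r_k<2^{k+1}$ and $\mu$ is a compactly supported finite measure with
\begin{equation}\label{salem}
|\widehat\mu(\xi)|\le C|\xi|^{-a/2}
\quad\text{and}\quad
|\{x:\dist(x,\supp\mu)<s\}|\le Cs^{n-a},\quad 0<s\le1.
\end{equation}
Here (T1) and (T2) are immediate and (T3) follows from Plancherel's theorem. Surface measure on the sphere, or on any compact smooth hypersurface with nonvanishing Gaussian curvature, satisfies \eqref{salem} with $a=n-1$, see \cite[Chapter VIII]{St}. In this case the requirement $a>1$ means that $n\ge3$.

Until the end of the proof of Theorem \ref{main}, we fix an $a$-admissible sequence. We begin with an orthogonality estimate.

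\begin{lemma}\label{orthogonality}
Let $H^l\in C_0^\infty(\rn;\rn)$, $l\in\mathbb Z$, with only finitely many of them nonzero. Then
\[
\Big\|DT_k\sum_l2^l\zeta_l*H^l\Big\|_2^2\le C\sum_l2^{(l-k)a}\|H^l\|_2^2.
\]
\end{lemma}

\begin{proof}
By \eqref{zeta},
\begin{align*}
(2^k|\xi|)^{-a/2}|\xi|\,2^l|\widehat\zeta(2^l\xi)|
&=2^{(l-k)a/2}|2^l\xi|^{1-a/2}|\widehat\zeta(2^l\xi)|\\
&\le C2^{(l-k)a/2}\min\{|2^l\xi|,|2^l\xi|^{-1}\}.
\end{align*}
The sum over $l$ of the squares of these minima is bounded uniformly in $\xi$. The claim follows from (T3), the Cauchy--Schwarz inequality in $l$ and Plancherel's theorem.
\end{proof}

Next we split the terms of \eqref{reproducing} according to the atoms. Let $b$, $b_P$ and $m_P$ be as in Lemma \ref{atoms}. For $P\in\mathcal D$ and $2^l\le\ell(P)$, define
\[
G_{P,l}=
\begin{cases}
\theta_l*Db_P,&\text{if }2^l<\ell(P),\\
\theta_l*D\big(\sum_{Q\subset P}b_Q\big),&\text{if }2^l=\ell(P),
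\end{cases}
\qquad v_{P,l}=2^l\zeta_l*G_{P,l},
\]
where $Q$ runs over the dyadic subcubes of $P$, including $P$. Thus, at the scale $2^l$, the atoms that are too small to be resolved are grouped together. The size of the pieces is measured by
\[
w_P=\sum_{Q\subset P}\frac{\ell(Q)}{\ell(P)}\,m_Q.
\]

\begin{lemma}\label{pieces}
For every $l\in\mathbb Z$,
\[
\theta_l*Db=\sum_{\ell(P)\ge2^l}G_{P,l},
\]
and only finitely many terms are nonzero. The function $G_{P,l}$ is supported in $5P$, and $v_{P,l}$ is supported in the ball $B_P=B(x_P,5\sqrt n\,\ell(P))$. Moreover,
\begin{equation}\label{G bounds}
\|G_{P,l}\|_1\le Cw_P,\qquad
\|G_{P,l}\|_\infty\le C2^{-l}\ell(P)^{1-n}w_P
\end{equation}
and
\begin{equation}\label{w sum}
\sum_{P\in\mathcal D}w_P\le C\|Db\|_1.
\end{equation}
\end{lemma}

\begin{proof}
Every dyadic cube either has side length greater than $2^l$ or is contained in a unique dyadic cube of side length $2^l$. This gives the identity. A cube that contributes meets the bounded set $\{b\ne0\}$, and either $\ell(P)=2^l$ or $\gamma|P|<|\{b\ne0\}|$. Hence the sum is finite. The statements on supports hold because $\theta_l$ and $\zeta_l$ are supported in $B(0,2\ell(P))$.

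If $2^l<\ell(P)$, then
\[
\|G_{P,l}\|_1\le\|\theta\|_1|Db_P|(\rn),\qquad
\|G_{P,l}\|_\infty\le\|D\theta_l\|_1\|b_P\|_\infty,
\]
and \eqref{G bounds} follows from \eqref{atom bounds} and $m_P\le w_P$. If $2^l=\ell(P)$, then
\[
\Big\|\sum_{Q\subset P}b_Q\Big\|_1\le\sum_{Q\subset P}\ell(Q)m_Q=2^lw_P,
\]
and \eqref{G bounds} follows from $\|D\theta_l\|_1\le C2^{-l}$ and $\|D\theta_l\|_\infty\le C2^{-l(n+1)}$. Finally, changing the order of summation gives $\sum_Pw_P=2\sum_Qm_Q$.
\end{proof}

Fix $\lambda>0$ and set
\[
\tau_{P,k}=\frac{w_P}{\lambda\,\ell(P)^{n-a}2^{ka}}.
\]
Given $k\in\mathbb Z$, we call a dyadic cube $P$
\begin{itemize}
\item \emph{$k$-large} if $\ell(P)\ge2^k$,
\item \emph{$k$-heavy} if $\ell(P)<2^k$ and $\tau_{P,k}>1$,
\item \emph{$k$-light} if $\ell(P)<2^k$ and $\tau_{P,k}\le1$.
\end{itemize}
For a fixed $P$ the numbers $\tau_{P,k}$ form a geometric sequence, and therefore
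\begin{equation}\label{geometric}
\sum_{k:\,\tau_{P,k}>1}\tau_{P,k}^{-1}+\sum_{k:\,\tau_{P,k}\le1}\tau_{P,k}\le C.
\end{equation}
The next lemma is the only place where the condition $a>1$ is essential.

\begin{lemma}\label{light}
Let $L\in\mathbb Z$. For $k>L$, let
\[
V_k=\sum_{l=L}^{k-1}\ \sum_{\substack{P\ k\text{-light}\\ \ell(P)\ge2^l}}v_{P,l}.
\]
Then
\[
\sum_{k>L}\|DT_kV_k\|_2^2\le C\lambda\|Db\|_1.
\]
\end{lemma}

\begin{proof}
Let $H^{k,l}$ be the sum of $G_{P,l}$ over the $k$-light cubes with $\ell(P)\ge2^l$. By Lemma \ref{orthogonality}, it suffices to estimate
\[
\Sigma=\sum_{k>L}\sum_{l=L}^{k-1}2^{(l-k)a}\|H^{k,l}\|_2^2.
\]
Write $P\prec P'$ if $\ell(P)\le\ell(P')$ and $5P\cap5P'\ne\emptyset$. Expanding the square and using \eqref{G bounds}, we obtain
\[
\|H^{k,l}\|_2^2
\le2\sum_{P\prec P'}\|G_{P,l}\|_1\|G_{P',l}\|_\infty
\le C\sum_{P\prec P'}w_P\,w_{P'}\,2^{-l}\ell(P')^{1-n},
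\]
where both cubes are $k$-light and $\ell(P)\ge2^l$. We substitute $w_{P'}=\lambda\tau_{P',k}\ell(P')^{n-a}2^{ka}$. The powers of $2^k$ cancel, and
\[
\Sigma\le C\lambda\sum_{P\prec P'}w_P
\bigg(\sum_{k:\,\tau_{P',k}\le1}\tau_{P',k}\bigg)
\bigg(\sum_{l:\,2^l\le\ell(P)}\Big(\frac{2^l}{\ell(P')}\Big)^{a-1}\bigg),
\]
where now the outer sum is over all pairs of dyadic cubes with $P\prec P'$. By \eqref{geometric} and $a>1$,
\[
\Sigma\le C\lambda\sum_{P\in\mathcal D}w_P\sum_{P':\,P\prec P'}\Big(\frac{\ell(P)}{\ell(P')}\Big)^{a-1}.
\]
For each $P$ there are at most $C$ cubes $P'$ of any given size with $P\prec P'$. Hence the inner sum is bounded, again because $a>1$. The claim follows from \eqref{w sum}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $1<a\le n$ and let $(T_k)$ be $a$-admissible. For every $u\in BV(\rn)$ and $\lambda>0$ there is a measurable set $Z$ with
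\[
|Z|\le\frac C\lambda|Du|(\rn)
\]
such that $T_ku$ is $\lambda$-Lipschitz on $\rn\setminus Z$ for every $k\in\mathbb Z$. The constant $C$ depends only on $n$, $a$ and $\Lambda$.
\end{theorem}

\begin{proof}
It is enough to obtain the Lipschitz constant $C\lambda$. We first take $u\in C_0^\infty(\rn)$ and $L\in\mathbb Z$. We shall find a set $Z$ with $|Z|\le C\|Du\|_1/\lambda$ such that $T_k(\Phi_L*u)$ is $C\lambda$-Lipschitz on $\rn\setminus Z$ for all $k>L$.

Let $O$ and $u=g+b$ be given by Lemma \ref{truncation}, and apply the constructions above to $b$. By \eqref{reproducing} and Lemma \ref{pieces},
\begin{equation}\label{splitting}
\Phi_L*u=\Phi_L*g+\Phi_k*b+V_k+W_k,
\end{equation}
where $V_k$ is as in Lemma \ref{light} and $W_k$ is the sum of the functions $v_{P,l}$ such that $L\le l<k$, $\ell(P)\ge2^l$, and $P$ is $k$-large or $k$-heavy. All sums are finite, and all four terms belong to $C_0^\infty(\rn)$.

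We show that every $T_kW_k$ vanishes outside one small set. Suppose that $P$ is $k$-large and $v_{P,l}\ne0$ for some $l<k$. Then $2^l<\ell(P)$, so $b_P\ne0$, and Lemma \ref{atoms} gives $|P\cap O|>\gamma|P|$. By (T1), the function $T_kv_{P,l}$ vanishes outside the ball $B(x_P,(5\sqrt n+\Lambda)\ell(P))$. This ball is contained in
\[
Z_1=\{\M\chi_O>c\}
\]
if $c$ is small enough, and $|Z_1|\le C|O|\le C\|Du\|_1/\lambda$.

If $P$ is $k$-heavy, then by (T2) the function $T_kv_{P,l}$ vanishes outside $N_k(B_P)$ for every $l$, and
\[
|N_k(B_P)|\le C\ell(P)^{n-a}2^{ka}=C\frac{w_P}{\lambda\,\tau_{P,k}}.
\]
Let $Z_2$ be the union of the sets $N_k(B_P)$ over all $k$ and all $k$-heavy cubes $P$. By \eqref{geometric} and \eqref{w sum},
\[
|Z_2|\le\frac C\lambda\sum_Pw_P\le\frac C\lambda\|Du\|_1.
\]
Thus, outside $Z_1\cup Z_2$, the function $T_k(\Phi_L*u)$ agrees with
\[
F_k=T_k(\Phi_L*g)+T_k(\Phi_k*b)+T_kV_k.
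\]

It remains to estimate $\M|DF_k|$. By (T1), we have almost everywhere
\[
|DT_k(\Phi_L*g)(x)|\le C\lambda,\qquad
|DT_k(\Phi_k*b)(x)|\le C\fint_{B(x,R)}|Db|\,dy,
\]
where $R=(\Lambda+2)2^k$. The mean over $B(x,r)$ of the means of $|Db|$ over balls of radius $R$ is at most $2^n$ times the mean of $|Db|$ over $B(x,r+R)$. Consequently,
\begin{equation}\label{MDF}
\M|DF_k|\le C\lambda+C\M|Db|+\M|DT_kV_k|
\end{equation}
everywhere. Let
\[
Z_3=\{\M|Db|>\lambda\}\cup\bigcup_{k>L}\{\M|DT_kV_k|>\lambda\}.
\]
The weak type $(1,1)$ and the $L^2$ boundedness of $\M$, together with Lemma \ref{light}, give
\[
|Z_3|\le\frac C\lambda\|Db\|_1+\frac C{\lambda^2}\sum_{k>L}\|DT_kV_k\|_2^2
\le\frac C\lambda\|Du\|_1.
\]
By \eqref{MDF} and \eqref{pointwise}, each $F_k$ is $C\lambda$-Lipschitz outside $Z_3$. Hence $Z=Z_1\cup Z_2\cup Z_3$ has the required properties.

Now let $u\in BV(\rn)$, $u\ne0$. Choose $u_i\in C_0^\infty(\rn)$ with $u_i\to u$ in $L^1(\rn)$ and $\|Du_i\|_1\le2|Du|(\rn)$. Then $\Phi_{-i-1}*u_i\to u$ in $L^1(\rn)$. By (T3) and a diagonal argument, along a subsequence we have $T_k(\Phi_{-i-1}*u_i)\to T_ku$ almost everywhere for every $k$. The first part of the proof and Lemma \ref{limit} give the theorem.
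\end{proof}

\begin{corollary}\label{cor max}
Let $n\ge3$ and $u\in BV(\rn)$. For every $\lambda>0$ there is a set $Z$ for which \eqref{intro lusin} holds. In particular, $\Sl u$ is approximately differentiable almost everywhere and
\[
|\{x\in\rn:|D\Sl u(x)|>\lambda\}|\le\frac C\lambda|Du|(\rn),
\]
where $C$ depends only on $n$.
\end{corollary}

\begin{proof}
The operators $T_k=A_{2^k}$ are $(n-1)$-admissible, and the total variation of $|u|$ is at most that of $u$. Since $u\in L^{n/(n-1)}(\rn)$, the function $\Sl u$ is finite almost everywhere by \cite{Ca}. A finite supremum of $\lambda$-Lipschitz functions is $\lambda$-Lipschitz, so Theorem \ref{main} applied to $|u|$ gives \eqref{intro lusin}. Almost everywhere outside $Z$, the approximate gradient exists and has length at most $\lambda$. Finally, $|Z|\to0$ as $\lambda\to\infty$.
\end{proof}

\begin{corollary}\label{cor linear}
Let $n\ge3$. Then \eqref{intro linear} holds for every $u\in W^{1,1}(\rn)$. If $u\in W^{1,1}_{\mathrm{loc}}(\rn)$, then
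\[
\lim_{j\to\infty}\fint_{\partial B(x,2^{-j})}Du\,d\mathcal H^{n-1}=Du(x)
\]
for almost every $x\in\rn$.
\end{corollary}

\begin{proof}
We have $A_r(Du)=DA_ru$. Hence $|A_{2^k}(Du)|\le\lambda$ for all $k$, almost everywhere outside the set $Z$ of Theorem \ref{main}. This is \eqref{intro linear}. For the second claim we may assume, after multiplying by a cutoff function, that $u\in W^{1,1}(\rn)$. The convergence is clear for functions in $C_0^\infty(\rn)$. These are dense in $W^{1,1}(\rn)$, and the general case follows from \eqref{intro linear} in the usual way.
\end{proof}

\begin{remark}
The Lipschitz estimate of Theorem \ref{main}, and with it \eqref{intro linear}, holds for the lacunary dilates of every measure that satisfies \eqref{salem} with $a>1$. For circles in the plane we have $a=1$, and the sums over $l$ and $P'$ in the proof of Lemma \ref{light} diverge. This case is not covered.
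\end{remark}

\section{Examples}\label{sec:examples}

The examples in this section work in every dimension $n\ge2$. The first one shows that weak $L^1$ in Corollary \ref{cor max} cannot be replaced by a smaller Lorentz space. In particular, the strong type bound for $D\M u$ has no analogue for $\Sl$.

\begin{example}
Let $u\in C_0^\infty(B(0,1))$ be radial and nonnegative, with $u\ge1$ on $B(0,1/2)$. For $k\ge2$, consider the shell
\[
\Sigma_k=\{x:2^k-1<|x|<2^k+1\}.
\]
If $x\in\Sigma_k$, then $2^k$ is the only dyadic radius for which the sphere centered at $x$ meets $B(0,1)$. Thus $\Sl u=A_{2^k}u$ in $\Sigma_k$. This function is radial, vanishes on $\partial\Sigma_k$, and is at least $c2^{-k(n-1)}$ when $|x|=2^k$. Its gradient is at most $C2^{-k(n-1)}$. It follows that $|D\Sl u|\ge c2^{-k(n-1)}$ on a subset of $\Sigma_k$ of measure at least $c2^{k(n-1)}$. Hence
\[
\lambda\,|\{|D\Sl u|>\lambda\}|\ge c
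\]
for all small $\lambda>0$, and $|D\Sl u|\notin L^{1,q}(\rn)$ for every $q<\infty$.
\end{example}

The same phenomenon occurs locally, which is why the gradient in Corollary \ref{cor max} is an approximate one.

\begin{example}
Let $u\ge0$ be radially nonincreasing, compactly supported and smooth outside the origin, with $u(0)=\infty$ and
\[
u(x)=|x|^{1-n}\Big(\log\frac1{|x|}\Big)^{-2}
\]
for small $|x|>0$. Then $u\in W^{1,1}(\rn)$. Let $r=2^{-j}$ with $j$ large. If $|x|=r$, then $\partial B(x,r)$ passes through the origin, and
\[
\Sl u(x)\ge A_ru(x)\ge cr^{1-n}\int_0^r\frac{ds}{s\log^2(1/s)}\ge c\,\frac{r^{1-n}}j.
\]
Since $\Sl u$ is radial and lower semicontinuous, a bound of the same form holds in a shell around $\partial B(0,r)$. If $5r/4\le|x|\le7r/4$, then no sphere of dyadic radius centered at $x$ meets $B(0,r/4)$, and so
\[
\Sl u(x)\le C\,\frac{r^{1-n}}{j^2}.
\]
Therefore the total variation of $\Sl u$ in $\{r<|x|<2r\}$ is at least $c/j$. Summing over $j$ shows that $\Sl u$ is not of bounded variation in any neighborhood of the origin.
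\end{example}

The last example concerns the full spherical maximal function $\Sf u=\sup_{r>0}A_r|u|$. For every large $N$ we construct $u\in C_0^\infty(\rn)$ such that
\begin{equation}\label{full fails}
\|Du\|_1\le C\quad\text{and}\quad|\{|D\Sf u|>cN\}|\ge c,
\end{equation}
with constants independent of $N$. Thus the distribution function of $|D\Sf u|$ does not tend to zero uniformly on bounded subsets of $W^{1,1}(\rn)$.

\begin{example}
Let $\psi\in C_0^\infty(B(0,1))$ be nonnegative and radially nonincreasing, normalized by
\[
\int_{\mathbb R^{n-1}}\psi(0,y')\,dy'=\mathcal H^{n-1}(\partial B(0,1)),
\]
and let $\psi^\eps(x)=\eps^{1-n}\psi(x/\eps)$. The $L^1$ norm of $D\psi^\eps$ does not depend on $\eps$. At the scale $\eps$, a sphere of radius close to one is almost a hyperplane. Hence there is a small $\eta>0$ such that
\begin{equation}\label{one bump}
A_{|z|}\psi^\eps(z)\ge0.9,\qquad A_r\psi^\eps(z)\le1.1,\qquad |DA_r\psi^\eps(z)|\le\frac C\eps
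\end{equation}
whenever $\big||z|-1\big|\le2\eta$, $r>0$ and $\eps$ is small enough.

Let $\eps=\eta/(10N^2)$ and
\[
p_i=(-1+10i\eps)e_1,\qquad q_j=(1+10jN\eps)e_1,\qquad 0\le i,j<N.
\]
The function
\[
u(x)=\frac1N\sum_{i=0}^{N-1}\big(\psi^\eps(x-p_i)+\psi^\eps(x-q_i)\big)
\]
satisfies $\|Du\|_1\le C$. Consider points $x=(x_1,x')$ in the cylinder
\[
V=\{0<x_1<\eta/2,\ |x'|<\eta\}.
\]
The distances from $x$ to all $p_i$ and $q_j$ lie in $[1-2\eta,1+2\eta]$. For real $s$ and $t$,
\[
|x-se_1|-|x-te_1|=\frac{(t-s)(2x_1-s-t)}{|x-se_1|+|x-te_1|}.
\]
If $\eta$ is small, this shows that the distances from $x$ to two different points $p_i$, or to two different points $q_j$, differ by at least $9\eps$. So a sphere centered in $V$ meets at most one ball $B(p_i,\eps)$ and at most one ball $B(q_j,\eps)$. By \eqref{one bump}, the function $\Sf u$ is Lipschitz in $V$ with constant $C/(N\eps)$.

Every integer $m$ with $1\le m<N^2$ has the form $i+jN$. If $x_1=5m\eps$, then $|x-p_i|=|x-q_j|$, and hence $\Sf u(x)\ge1.8/N$. If $x_1=5(m+\frac12)\eps$, then the identity above gives $\big||x-p_i|-|x-q_j|\big|>2\eps$ for all $i$ and $j$, and hence $\Sf u(x)\le1.1/N$. Together with the Lipschitz bound, this implies that $|D_1\Sf u|\ge c/(N\eps)$ on a fixed proportion of $V$. Since $1/(N\eps)=10N/\eta$, we obtain \eqref{full fails}.
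\end{example}

\section{The local lacunary spherical maximal function}\label{sec:local}

Let $\Omega\subset\rn$ be open with $\Omega\ne\rn$, and let $\delta(x)=\dist(x,\rn\setminus\Omega)$. The lacunary counterpart of the local spherical maximal function in \cite{HKKT} is
\[
\Sl_\Omega u(x)=\sup_{j\ge1}\fint_{\partial B(x,2^{-j}\delta(x))}|u|\,d\mathcal H^{n-1},\qquad x\in\Omega.
\]
These averages are not convolutions, and their radii are only Lipschitz functions of $x$. We therefore verify (T3) by means of the standard energy inequality for spacelike hypersurfaces, which requires no further smoothness.

\subsection{Means with a Lipschitz radius}
For a positive function $\rho$ on $\rn$, let
\[
A_\rho v(x)=\int_{\partial B(0,1)}v(x+\rho(x)\omega)\,d\sigma(\omega),
\]
where $\sigma$ is the normalized surface measure. Assume that $\rho$ is $\frac12$-Lipschitz. For $|\omega|\le1$, the map $x\mapsto x+\rho(x)\omega$ is bi-Lipschitz and its Jacobian $1+\omega\cdot D\rho$ is at least $1/2$. Changing variables, we see that $A_\rho v$ is defined almost everywhere for $v\in L^1(\rn)$, and that
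\begin{equation}\label{L1 bounds}
\|A_\rho v\|_1\le2\|v\|_1,\qquad
\|A_\rho v-v\|_1\le2\|\rho\|_\infty|Dv|(\rn).
\end{equation}
The second bound follows for smooth $v$ by integrating $Dv$ along radii, and for $v\in BV(\rn)$ by approximation.

\begin{lemma}\label{variable}
Let $n\ge3$. Assume that the functions $\rho_k\colon\rn\to[2^k,2^{k+2}]$, $k\in\mathbb Z$, are $\frac12$-Lipschitz. Then the operators $T_k=A_{\rho_k}$ are $(n-1)$-admissible, with $\Lambda$ depending only on $n$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_k$ and $R=2^k$. Condition (T1) follows by differentiating under the integral sign.

If $v$ is supported in $B(y,s)$, then $A_\rho v$ vanishes outside
\[
N=\big\{x:\big||x-y|-\rho(x)\big|<s\big\}.
\]
For a unit vector $\omega$, the function $t\mapsto t-\rho(y+t\omega)$ increases with slope at least $1/2$. Thus $N$ meets every ray from $y$ in an interval of length at most $4s$. Since $N\subset B(y,s+4R)$, polar coordinates give $|N|\le Cs(s+R)^{n-1}$. This is (T2).

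The $L^1$ bound in (T3) is contained in \eqref{L1 bounds}. For the $L^2$ bound, let $v\in C_0^\infty(\rn)$ and $U(x,r)=A_rv(x)$. The function $U$ satisfies the Darboux equation
\[
U_{rr}+\frac{n-1}rU_r=\Delta_xU,
\]
see \cite{J}. Hence the energy density $e=U_r^2+|D_xU|^2$ satisfies
\[
e_r=2\dive_x(U_rD_xU)-\frac{2(n-1)}rU_r^2\le2\dive_x(U_rD_xU).
\]
We integrate this over the region $R<r<\rho(x)$. The vector field
\[
x\mapsto\int_R^{\rho(x)}U_r(x,r)D_xU(x,r)\,dr
\]
is Lipschitz and compactly supported, so its divergence has integral zero. We obtain
\[
\int_{\rn}\big(e+2U_rD_xU\cdot D\rho\big)\big|_{r=\rho(x)}\,dx\le\int_{\rn}e(x,R)\,dx.
\]
Since $|D\rho|\le1$, the integrand on the left is at least
\[
|D_xU+U_rD\rho|^2=|DA_\rho v|^2.
\]
On the right we use $\widehat U(\xi,r)=\widehat\sigma(r\xi)\widehat v(\xi)$ and the estimate
\[
|\widehat\sigma(\xi)|+|D\widehat\sigma(\xi)|\le C|\xi|^{-(n-1)/2}.
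\]
Plancherel's theorem then gives
\[
\|DA_\rho v\|_2^2\le C\int_{\rn}(R|\xi|)^{1-n}|\xi|^2|\widehat v(\xi)|^2\,d\xi.\qedhere
\]
\end{proof}

\subsection{The endpoint estimate in an open set}
No regularity of the boundary is needed in the following result.

\begin{theorem}\label{local}
Let $n\ge3$, let $\Omega\subsetneq\rn$ be open and let $u\in BV(\Omega)$. Then $\Sl_\Omega u$ is finite and approximately differentiable almost everywhere in $\Omega$, and
\[
|\{x\in\Omega:|D\Sl_\Omega u(x)|>\lambda\}|\le\frac C\lambda|Du|(\Omega)
\]
for every $\lambda>0$. The constant $C$ depends only on $n$.
\end{theorem}

\begin{proof}
Choose a maximal disjoint family of balls $B(x_i,\delta_i/50)$, where $x_i\in\Omega$ and $\delta_i=\delta(x_i)$. Since $\delta$ is $1$-Lipschitz, the balls $B_i=B(x_i,\delta_i/10)$ cover $\Omega$. The balls $B_i^*=B(x_i,3\delta_i/4)$ have bounded overlap, because $\delta$ is comparable to $\delta_i$ on $B_i^*$.

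Fix $i$. Let $\eta\in C_0^\infty(B_i^*)$ satisfy $0\le\eta\le1$, $\eta=1$ on $B(x_i,2\delta_i/3)$ and $|D\eta|\le C/\delta_i$. Let $c_i$ be the mean of $|u|$ over $B_i^*$, and set $v=\eta(|u|-c_i)$. By the Poincar\'e inequality, $v\in BV(\rn)$ and
\[
|Dv|(\rn)\le C|Du|(B_i^*).
\]
Extend $\delta$ by zero outside $\Omega$. The truncation
\[
\widetilde\delta=\min\big\{\max\{\delta,\tfrac9{10}\delta_i\},\tfrac{11}{10}\delta_i\big\}
\]
is $1$-Lipschitz on $\rn$ and equals $\delta$ on $B_i$. Choose $m\in\mathbb Z$ with $2^m\le\frac9{10}\delta_i<2^{m+1}$, so that $2^m\le\widetilde\delta\le2^{m+2}$. Define $\rho_k=2^{k-m}\widetilde\delta$ for $k<m$ and $\rho_k=2^k$ for $k\ge m$. These functions satisfy the assumptions of Lemma \ref{variable}.

For $x\in B_i$ and $j\ge1$, the sphere $\partial B(x,2^{-j}\delta(x))$ lies in $B(x_i,2\delta_i/3)$. Therefore
\[
\Sl_\Omega u=c_i+\sup_{k<m}A_{\rho_k}v
\]
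almost everywhere in $B_i$. The supremum is finite almost everywhere, since $\sum_{k<m}\|A_{\rho_k}v-v\|_1<\infty$ by \eqref{L1 bounds}. By Theorem \ref{main}, there is a set $Z_i$ with
\[
|Z_i|\le\frac C\lambda|Du|(B_i^*)
\]
such that $\Sl_\Omega u$ is $\lambda$-Lipschitz on $B_i\setminus Z_i$. It follows that $\Sl_\Omega u$ is approximately differentiable, with $|D\Sl_\Omega u|\le\lambda$, almost everywhere in $\Omega\setminus\bigcup_iZ_i$. The bounded overlap gives $\sum_i|Z_i|\le C|Du|(\Omega)/\lambda$. Letting $\lambda\to\infty$ shows that the approximate gradient exists almost everywhere in $\Omega$.
\end{proof}

\begin{remark}
The sphere of radius $\delta(x)$, which touches the boundary, is not included in $\Sl_\Omega$. The energy estimate in Lemma \ref{variable} remains valid for $1$-Lipschitz radii, but the proof of (T2) and the localization above do not.
\end{remark}

\end{document}
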